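\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Lip}{Lip}

\title[Vanishing discount and Hessian eigenvalues]{Vanishing discount and solvability for Hessian eigenvalue operators with coercive Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $-\lambda_i(D^2u)+|Du|^p+\gamma u=f(x)$, where $p>1$ and $\lambda_1\le\dots\le\lambda_N$ are the eigenvalues of the Hessian. In dimension $N\ge3$ we prove that the vanishing discount limit exists for all sources $f$ if and only if $i=1$. For $i\ge2$ the solutions can stay bounded and oscillate as $\gamma\to0^+$, even modulo constants, although the Hamiltonian is strictly convex. The source is $C^\infty$ for $i\ge3$ and $C^{1,1}$ for $i=2$, and the construction applies to Dirichlet, blow-up and periodic conditions. For $i<N$ we also prove a Lipschitz estimate up to the boundary which depends neither on $\gamma$ nor on the solution. We use it to answer, for $f\le0$, a question of Birindelli, Galise and Ishii: the Dirichlet problem is solvable for $\gamma=0$ exactly when it is solvable for all $\gamma>0$. For a negative constant $f$, solvability is equivalent to an explicit lower bound on the $i$-th principal curvature of the boundary.
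\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with viscosity solutions of
\begin{equation}\label{eq}
-F(D^2u)+|Du|^p+\gamma u=f(x)\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain, $N\ge2$, $p>1$ and $\gamma\ge0$. The model operators are the ordered eigenvalues $\lambda_1(X)\le\dots\le\lambda_N(X)$ of a symmetric matrix. We treat at the same time their weighted sums
\begin{equation}\label{F}
F(X)=\sum_{j=1}^Na_j\lambda_j(X),\qquad a_j\ge0,\qquad\sum_{j=1}^Na_j=1.
\end{equation}
After multiplying $u$, $f$ and $\gamma$ by constants, these include the truncated Laplacians $\mathcal P_k^-=\lambda_1+\dots+\lambda_k$ and $\mathcal P_k^+=\lambda_{N-k+1}+\dots+\lambda_N$. We ask for which $\gamma$ the problem
\begin{equation}\tag{DP$_\gamma$}\label{DP}
\left\{\begin{array}{cl}
-F(D^2u)+|Du|^p+\gamma u=f(x)&\text{in }\Omega\\
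u=0&\text{on }\partial\Omega
\end{array}\right.
\end{equation}
has a solution $u_\gamma\in C(\ol\Omega)$, and whether $u_\gamma$ has a limit as $\gamma\to0^+$.

\medskip
For the Laplacian and $p\le2$ the answers are due to Lasry and Lions \cite{LL} and Porretta \cite{Por}. Either $u_\gamma$ converges to a solution of (DP$_0$), or $u_\gamma+\|u_\gamma^-\|_\infty$ converges to a solution of an ergodic problem which blows up at the boundary. Birindelli, Galise and Ishii \cite{BGI} recently proved this alternative for $F=\lambda_N$, with convergence along a sequence $\gamma_n\to0^+$. For $F=\lambda_i$, $i<N$, they showed that blow-up solutions do not exist. They also proved that (DP$_0$) and \eqref{DP} are solvable simultaneously if $\Omega$ is a ball and $f$ is a negative constant, and they asked when such an equivalence holds in general.

Whether the whole family converges is known as the selection problem. The answer is positive for convex first order equations \cite{DFIZ}, for convex Hamiltonians with a linear degenerate diffusion \cite{MT}, and, under compactness assumptions, for convex fully nonlinear equations \cite{IMT1,IMT2}. Some nonconvex cases are treated in \cite{GMT}. The counterexamples we know of rely on a nonconvex Hamiltonian \cite{Z}, on a coupled system \cite{I}, on a discount which changes sign \cite{DNYZ}, or on a viscosity which vanishes together with the discount \cite{MNT}.

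Our main result shows that convergence can fail for the model equation \eqref{eq} itself, for instance for $-\lambda_3(D^2u)+|Du|^2+\gamma u=f(x)$ in a ball of $\R^3$ with $f$ smooth.

\begin{thm}\label{main}
Let $p>1$ and let $F$ be as in \eqref{F}, with
\[
\text{\rm(A)}\quad a_1=a_2=0\qquad\text{or}\qquad\text{\rm(B)}\quad a_1=a_N=0.
\]
For every ball $B\subset\R^N$ there exist points $x_1,x_2\in B$ and a function $f$, constant outside $B$, of class $C^\infty$ in case {\rm(A)} and $C^{1,1}$ in case {\rm(B)}, such that the following holds in every bounded $C^2$ domain $\Omega\supset\ol B$.
\begin{enumerate}
\item[a)] Problem \eqref{DP} is solvable for every $\gamma\ge0$, and $(u_\gamma)_{\gamma>0}$ is bounded in $C(\ol\Omega)$.
\item[b)] The family $(u_\gamma)$ does not converge, not even modulo constants:
\begin{equation}\label{osc}
\liminf_{\gamma\to0^+}\big(u_\gamma(x_1)-u_\gamma(x_2)\big)<0<\limsup_{\gamma\to0^+}\big(u_\gamma(x_1)-u_\gamma(x_2)\big).
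\end{equation}
\item[c)] More generally, \eqref{osc} holds for every family of solutions $u_\gamma\in C(\Omega)$ of \eqref{eq} with $\liminf_{x\to\partial\Omega}u_\gamma(x)\in[0,+\infty]$. If $\ol B\subset(0,1)^N$, it also holds for the solutions of \eqref{eq} on the torus $\R^N/\mathbb Z^N$.
\end{enumerate}
\end{thm}

Case (A) contains $\lambda_i$ for $i\ge3$ and $\mathcal P_k^+$ for $k\le N-2$. Case (B) contains $\lambda_2$ for $N\ge3$. In particular, for $N\ge3$ the passage to a sequence is necessary in both halves of the dichotomy of \cite{BGI}, see Corollary \ref{corN}.

\medskip
The positive results concern operators with $a_N=0$, such as $\lambda_i$ and $\mathcal P_i^-$ for $i<N$. Set
\[
\Gamma=\{\gamma\ge0:\ \text{\eqref{DP} has a solution in }C(\ol\Omega)\}.
\]

\begin{thm}\label{lip}
Let $p>1$, $a_N=0$, let $\Omega$ be a bounded $C^3$ domain and let $f\in\Lip(\ol\Omega)$.
\begin{enumerate}
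\item[a)] Every solution of \eqref{DP}, $\gamma\ge0$, is Lipschitz continuous in $\ol\Omega$, with a constant depending only on $p$, $\Omega$, $\|f\|_\infty$ and $\Lip(f)$.
\item[b)] The set $\Gamma$ is closed. In particular, if \eqref{DP} is solvable along a sequence $\gamma_n\to0^+$, then {\rm(DP$_0$)} is solvable.
\item[c)] If $F$ is concave and $0$ is an accumulation point of $\Gamma$, then $u_\gamma$ converges uniformly as $\gamma\to0^+$ in $\Gamma$.
\end{enumerate}
\end{thm}

Part a) assumes neither convexity of $\Omega$ nor the existence of a lower barrier. Part c) is in the spirit of \cite{IMT2}, with the compactness supplied by a). Since $\lambda_1$ is concave, the two theorems give the following classification.

\begin{cor}
Let $N\ge3$, $p>1$, $F=\lambda_i$, and let $\Omega$ be a bounded $C^3$ domain. The solutions $u_\gamma$ converge as $\gamma\to0^+$ for every $f\in\Lip(\ol\Omega)$ with $\Gamma=[0,+\infty)$ if and only if $i=1$.
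\end{cor}

We turn to the question of \cite{BGI}. Let $\kappa_1\le\dots\le\kappa_{N-1}$ be the principal curvatures of $\partial\Omega$, positive for balls. For $a_N=0$ define on $\partial\Omega$
\[
\kappa_F=\sum_{j<N}a_j\kappa_j,\qquad H=\max_{\ell\ge0}\,(\ell\kappa_F-\ell^p)=(p-1)\Big(\frac{\kappa_F^+}{p}\Big)^{\frac p{p-1}}.
\]

\begin{thm}\label{solv}
Under the assumptions of Theorem \ref{lip}, suppose that $f\le0$.
\begin{enumerate}
\item[a)] Either $\Gamma=\emptyset$ or $\Gamma=[\gamma_*,+\infty)$ for some $\gamma_*\ge0$. Hence {\rm(DP$_0$)} is solvable if and only if \eqref{DP} is solvable for all $\gamma>0$.
\item[b)] If $\Gamma\ne\emptyset$, then $|f|\le H$ on $\partial\Omega$. If $|f|<H$ on $\partial\Omega$, then $\Gamma\ne\emptyset$.
\item[c)] Let $F=\lambda_i$, $i<N$, and $f\equiv-C<0$. For each $\gamma\ge0$, problem \eqref{DP} is solvable if and only if
\begin{equation}\label{curv}
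\kappa_i\ge p\Big(\frac C{p-1}\Big)^{\frac{p-1}p}\quad\text{on }\partial\Omega.
\end{equation}
\end{enumerate}
\end{thm}

For balls, c) is the solvability statement of \cite[Proposition 1.2]{BGI}. In other domains, existence was obtained in \cite{BGR,BGI} under uniform convexity, that is, with $\kappa_1$ in place of $\kappa_i$ in \eqref{curv}. Boundary curvature conditions of this kind go back to Serrin \cite{S}. For eigenvalue equations without a gradient term, see \cite{HL1,BR}.

\medskip
Let us describe informally the idea behind Theorem \ref{main}. For $F=\lambda_N$, one may think of $u_\gamma$ as the value of a game in which a minimizer controls the drift and a maximizer chooses the direction of a one-dimensional Brownian motion, compare \cite{BR}. We build a radial source for which two strategies of the maximizer have the same long-run cost: staying on the unit sphere, and diffusing radially. The discount breaks the tie in favour of the first. Lowering the source by $\gamma$ on a thin shell around the sphere removes this advantage, and lowers $u_\gamma$ by a fixed amount. An additional variable offers the minimizer copies of this configuration with the shell lowered by $\gamma_2,\gamma_4,\dots$, where $\gamma_n\to0^+$ rapidly. A useful copy then exists when $\gamma=\gamma_n$ with $n$ even, but not with $n$ odd. The proof uses only explicit smooth sub- and supersolutions.

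Options tuned to a lacunary sequence of discounts are the source of oscillation in Ziliotto's example \cite{Z} as well. Two wells oscillating in opposite phase were used by Liu, Tran and Yu for the vanishing viscosity problem, see \cite[Section 4.2]{MNT}. The cases that we leave open are listed in Remark \ref{open}.

\subsection*{Structure of the paper}
Section \ref{s2} contains the global Lipschitz estimate. In Section \ref{s3} we construct the radial functions needed for Theorem \ref{main}. Section \ref{s4} completes the proofs of Theorems \ref{lip} and \ref{solv}. Theorem \ref{main} is proved in Section \ref{s5}, which does not use Sections \ref{s2} and \ref{s4}.

\subsection*{Notations and preliminaries}
We write $P[u]=-F(D^2u)+|Du|^p$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. The operator $F$ is nondecreasing and positively homogeneous, and $F(X+tI)=F(X)+t$. If $X'$ is the restriction of the quadratic form $X$ to a subspace of codimension $l$, the interlacing inequalities read
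\begin{equation}\label{inter}
\lambda_j(X)\le\lambda_j(X')\le\lambda_{j+l}(X),\qquad 1\le j\le N-l.
\end{equation}
For $\gamma>0$ and $f\in C(\ol\Omega)$, the comparison principle and Perron's method apply to \eqref{eq}, see \cite[Theorems 3.3 and 4.1]{CIL}. The same is true on the torus.

We shall use the interior estimate of \cite[Proposition 2.7 and Remark 2.8]{BGI}, which builds on \cite{AT}:
\begin{itemize}
\item[(L)] a solution $u\in C(\ol B_{4r})$ of \eqref{eq}, with $f$ Lipschitz, is Lipschitz in $B_r$ with a constant depending only on $N$, $p$, $r$ and on bounds for $\|f\|_\infty$, $\Lip(f)$ and $\gamma\|u\|_\infty$.
\end{itemize}

Finally, a bounded $C^2$ domain has exterior tangent balls of some radius $r_0$. Choose $K_0>0$ with $K_0^p-K_0/r_0>\|f\|_\infty$. For each such ball $B_{r_0}(y)$, the function $K_0(|x-y|-r_0)$ is a nonnegative classical strict supersolution of \eqref{eq}. The infimum of these functions is $K_0d$. Hence, for every $\gamma\ge0$,
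\begin{equation}\label{barrier}
K_0d\ \text{ is a supersolution of \eqref{DP}, and every solution satisfies }\ u\le K_0d.
\end{equation}

\section{Global Lipschitz regularity results}\label{s2}

In this section the assumptions of Theorem \ref{lip} are in force.

\subsection{A result for subsolutions}
When $a_N=0$, the subsolution inequality persists at the boundary in the following form.

\begin{pro}\label{bdry}
Let $u\in C(\ol\Omega)$ be a subsolution of \eqref{eq} and let $x_0\in\partial\Omega$. Assume that $u(x_0)=0$ and that, for some $\ell_0,b\ge0$,
\[
u(x)\le-\ell_0d(x)+b|x-x_0|^2\quad\text{for $x\in\ol\Omega$ near $x_0$.}
\]
Then there exists $\ell\ge\ell_0$ such that $\ell^p-\ell\kappa_F(x_0)-2b\le f(x_0)$.
\end{pro}

\begin{proof}
Let $\varphi_\ep=-\ell_0d+b|x-x_0|^2+|x-x_0|^4-\ep\log d$. For a small fixed $\delta<1$ we have $u-\varphi_\ep\le-|x-x_0|^4+\ep\log d$ in $\Omega\cap\ol B_\delta(x_0)$. Thus $u-\varphi_\ep$ has a maximum point $x_\ep$ in this set. The maximum value tends to $0$ as $\ep\to0^+$, by the continuity of $u$ at $x_0$, and so $x_\ep\to x_0$.

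Put $\ell_\ep=\ell_0+\ep/d(x_\ep)$. At $x_\ep$,
\[
D\varphi_\ep=-\ell_\ep Dd+o(1),\qquad D^2\varphi_\ep=-\ell_\ep D^2d+2bI+\ep d^{-2}Dd\otimes Dd+o(1).
\]
Restrict the Hessian to $(Dd)^\perp$. By \eqref{inter} and $a_N=0$,
\[
F(D^2\varphi_\ep)\le\ell_\ep(\kappa_F(x_0)+o(1))+2b+o(1).
\]
Therefore
\[
|\ell_\ep+o(1)|^p-\ell_\ep(\kappa_F(x_0)+o(1))-2b\le f(x_0)+o(1).
\]
Since $p>1$, the numbers $\ell_\ep$ are bounded. Any limit point $\ell$ has the required property.
\end{proof}

\subsection{Lipschitz estimates for solutions}
We double the variables with a function which is comparable to $|x-y|$ and is essentially flat when $x-y$ is close to the outer normal. Proposition \ref{bdry} then replaces the lower barrier. The last step below is the weighted doubling argument of \cite{AT,BGI}.

\begin{proof}[Proof of Theorem \ref{lip}-a)]
Here $C$ denotes constants depending only on $p$, $\Omega$, $\|f\|_\infty$ and $\Lip(f)$.

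\smallskip\noindent
{\bf Step 1} The test function.

Take $\varrho\in C^3(\R^N)$, positive in $\Omega$ and equal to $d$ at the points of $\ol\Omega$ near $\partial\Omega$. Fix $\vartheta>0$ with $\varrho\ge4\vartheta d$ in $\Omega$. Let $\chi\in C^\infty(\R)$ satisfy $\chi(t)\ge\max\{t,\vartheta\}$, and $\chi(t)=t$ for $t\ge2\vartheta$. For $y\in\ol\Omega$ and $0<|h|\le\operatorname{diam}\Omega$ define
\begin{gather*}
T(h,y)=\frac{\varrho(y)-\varrho(y+h)}{|h|}=-\frac h{|h|}\cdot\int_0^1D\varrho(y+th)\,dt,\\
\Psi(h,y)=|h|\,\chi(T(h,y))+A|h|^2,
\end{gather*}
and set $\Psi(0,y)=0$. The integral formula gives $|h\cdot D_hT|\le C|h|$. We can therefore fix $A>0$ so large that $h\cdot D_h\Psi\ge\vartheta|h|$. Then
\begin{equation}\label{Psi}
\Psi\ge\vartheta|h|,\qquad|D_h\Psi|\ge\vartheta,\qquad|D_h^jD_y^l\Psi|\le C|h|^{1-j}\quad\text{for }j+l\le2.
\end{equation}
Let $u$ solve \eqref{DP}. It suffices to show that $u(x)-u(y)-L\Psi(x-y,y)\le0$ in $\ol\Omega\times\ol\Omega$ for some $L\ge1$ depending only on the data. Suppose that this function has a positive maximum at $(x,y)$. Then $r=|x-y|>0$ and $u(x)>u(y)$.

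\smallskip\noindent
{\bf Step 2} For large $L$, both $x$ and $y$ lie in $\Omega$.

If $y\in\partial\Omega$, then $L\vartheta r<u(x)\le K_0r$ by \eqref{barrier}, which is false for large $L$.

Suppose that $y\in\Omega$ and $x\in\partial\Omega$, and let $x_0\in\partial\Omega$ be a nearest point to $y$. Since $T(x_0-y,y)\ge4\vartheta$,
\[
\Psi(x-y,y)\ge\varrho(y)+Ar^2\ge\varrho(y)+Ad(y)^2=\Psi(x_0-y,y).
\]
Hence $(x_0,y)$ is also a maximum point. For $x'\in\ol\Omega$ near $x_0$ we have $T(x'-y,y)>2\vartheta$, and maximality yields
\[
u(x')\le-Ld(x')+LA\big(|x'-x_0|^2+2(x'-x_0)\cdot(x_0-y)\big)\le-Ld(x')+CL|x'-x_0|^2.
\]
The last inequality follows from the exterior ball condition, because $x_0-y$ is an outer normal at $x_0$. By Proposition \ref{bdry}, $\ell^p\le C\ell$ for some $\ell\ge L$. This is false for large $L$.

\smallskip\noindent
{\bf Step 3} The interior case.

Put $q_1=LD_h\Psi$ and $q_2=L(D_h\Psi-D_y\Psi)$, evaluated at $(x-y,y)$. By \eqref{Psi},
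\[
|q_1|\ge\vartheta L,\qquad\big||q_1|^p-|q_2|^p\big|\le CL^pr.
\]
Let $s=1+\mu r$, with $\mu\ge1$ to be chosen, and let $Z$ be the Hessian of $L\Psi(x-y,y)$ in the variables $(x,y)$. For every $\ep>0$, \cite[Theorem 3.2]{CIL} gives matrices $X,Y$ with $\operatorname{diag}(X,-Y)\le Z+\ep Z^2$ and
\[
|q_1|^p\le F(X)+f(x)-\gamma u(x),\qquad|q_2|^p\ge F(Y)+f(y)-\gamma u(y).
\]
Test the matrix inequality on $(s\xi,\xi)$. In the variables $(h,y)$ this is the vector $(\mu r\xi,\xi)$. So, for small $\ep$, \eqref{Psi} gives $s^2X-Y\le C\mu^2Lr\,I$, and hence $s^2F(X)-F(Y)\le C\mu^2Lr$.

Multiply the first viscosity inequality by $s^2$ and subtract the second. We have $u(x)>u(y)$, and $\gamma|u|\le\|f\|_\infty$ by comparison with constants. It follows that
\[
(s^2-1)\big(|q_1|^p-2\|f\|_\infty\big)\le C(L^p+\mu^2L)\,r.
\]
If $(\vartheta L)^p\ge4\|f\|_\infty$, this implies $\mu\vartheta^pL^p\le C(L^p+\mu^2L)$. Choosing first $\mu\ge2C\vartheta^{-p}$ and then $L$ large, we reach a contradiction.
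\end{proof}

\section{On the existence of radial barriers}\label{s3}

Fix $\alpha\in(0,1]$ and a dimension $l\ge2$. For a smooth radial function $W$ on a ball of $\R^l$, write $W'(r)=rq(r)$ and call $q$ the \emph{profile} of $W$. The eigenvalues of $D^2W$ are $q$, repeated $l-1$ times, and $q+rq'$. Hence, if $b_2,\dots,b_l\ge0$ have sum $1$ and $b_l=\alpha$,
\begin{equation}\label{Lambda}
\sum_{j=2}^lb_j\lambda_j(D^2W)=q+\alpha r(q')^+=:\Lambda[W].
\end{equation}
For $t\in\R$, which will stand for the size of the gradient in additional variables, set
\[
Q[W;t]=(|DW|^2+t^2)^{p/2}-\Lambda[W],\qquad\omega(t)=(1+t^2)^{p/2}-1.
\]
We abbreviate $Q[W]=Q[W;0]$, so that
\[
Q[W]=G(r,q)-\alpha r(q')^+,\qquad G(r,q):=r^p|q|^p-q.
\]

\begin{pro}\label{radial}
There exist $k_0\in(0,1)$, $C_0\ge1$ and $R>4$, depending only on $p$ and $\alpha$, with the following property. For every $\eta>0$ there are constants $c,t_0>0$, a radial function $\ol w\in C^\infty(B_R)$, and radial functions $\ul w,f_0,\beta,\phi_0,\phi_1,\phi_2\in C^\infty(\R^l)$ which are constant for $r\ge4$, such that:
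\begin{enumerate}
\item[a)] $\ol w,\ul w,\phi_0,\phi_2$ vanish at $r=1$, $\ol w'(r)\to+\infty$ as $r\to R^-$, and
\[
D^2\ol w\ge cI,\qquad D^2\ul w\le C_0I,\qquad0\le\beta\le1,\qquad|\phi_1|+|D\phi_1|\le\eta;
\]
\item[b)] for $0<\gamma\le t_0$ and $t\in\R$,
\[
Q[\ol w+\gamma\phi_0;t]+\gamma(\ol w-k_0)\ge f_0-\gamma\beta+c\,\omega(t)\quad\text{in }B_R;
\]
\item[c)] for $\sigma,\tau\in[0,t_0]$ and $|t|\le1$,
\[
Q[\ul w+\sigma\phi_1+\tau\phi_2;t]+\tau\Big(\ul w-\frac{k_0}4\Big)\le f_0-\sigma\beta\,\mathbf 1_{\{\tau=0\}}+\eta\sigma+C_0t^2\quad\text{in }\R^l.
\]
\end{enumerate}
\end{pro}

\begin{proof}
The function $G$ is convex in $q$, and $G_q(r,q)=pr^pq^{p-1}-1$ for $q\ge0$. Put $q_*=p^{-1/(p-1)}<1$, so that $G_q(r,q_*)=r^p-1$.

\smallskip\noindent
{\bf Step 1} Choices which do not depend on $\eta$.

Fix $\delta\in(0,1)$ and $q_1\in(q_*,1)$ with $G_q(1+\delta,q_1)\le\alpha/20$. Let $\hat q$ be smooth on $[1,4]$, with
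\[
\hat q(1)=q_*,\qquad\hat q(1+\delta)=q_1,\qquad\hat q'>0\ \text{ on }[1,2),\qquad\hat q=1\ \text{ on }[2,4].
\]
Continue $V=r\hat q$ beyond $r=4$ as the solution of $V'=V/r+\frac14\chi(r)V^p$. Here $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ for $r\le4$ and $\chi=1$ for $r\ge5$. Then $V$ blows up at a finite radius $R$, and on $[4,R)$ we have $\hat q'\ge0$, $V\ge4$ and $V'\le V^p/2$.

Let $\mu$ be smooth, with $\mu=1+r^2$ on $[0,2]$ and $\mu=0$ for $r\ge3$. There is $C_1$ such that replacing the profile $\hat q$ by $\hat q-e\mu$, $0\le e\le1$, changes $Q$ by at most $C_1e$ on $[1,R)$. Choose $k_0>0$ and then $\ep>0$ such that
\begin{equation}\label{k0}
8k_0\le\alpha,\qquad\Big(\frac{8C_1}\alpha+1\Big)k_0\le q_*\delta,\qquad2\ep\le k_0,\qquad p(2\ep)^{p-1}\le\frac12.
\end{equation}
In particular $\ep\le1/16$, $\ep<q_*$, and $G_q\le-1/2$ on $[0,1]\times[0,2\ep]$. Extend $\hat q$ smoothly to $[0,1]$, with $\hat q=\ep$ on $[0,1-\ep]$ and $\hat q'>0$ on $(1-\ep,1]$.

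\smallskip\noindent
{\bf Step 2} The functions $\ol w$, $\beta$ and $f_0$.

Let $\rho>0$ satisfy $3\rho<\min\{\ep,\delta\}$ and $16\rho\le k_0$. It will be taken small in terms of $\eta$. Let $\zeta$ be smooth, even and nonincreasing on $[0,+\infty)$, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,+\infty)$. Define
\[
q=q_*+\Big(1-\zeta\Big(\frac{r-1}\rho\Big)\Big)(\hat q-q_*),\qquad\ol w(r)=\int_1^rsq(s)\,ds.
\]
Then $q$ is nondecreasing, $q=q_*$ for $|r-1|\le\rho$, and $q=\hat q$ for $|r-1|\ge2\rho$. Moreover $q'$ is bounded on $[0,4]$ independently of $\rho$. We have $D^2\ol w\ge\ep I$ and
\begin{equation}\label{wlow}
\ol w\ge-2\ep\ge-k_0\ \text{ in }B_R,\qquad\ol w\ge q_*\delta\ \text{ for }r\ge1+\delta.
\end{equation}
Let $\beta$ be smooth, with $0\le\beta\le1$, $\beta=1$ for $|r-1|\le2\rho$ and $\beta=0$ for $|r-1|\ge3\rho$.

Since $q'\ge0$, the function $Q[\ol w]$ is smooth away from the origin. It equals $r^p-1\ge1$ on $[2,4]$, and it is at least $V^p/2$ on $[4,R)$. Interpolating with constants near the origin and on $[3,4]$, we obtain a smooth radial $f_0$, with $f_0\ge1$ for $r\ge2$ and $f_0=1$ for $r\ge4$, such that $S:=Q[\ol w]-f_0\ge0$ and
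\begin{equation}\label{S}
S(0)>0,\qquad S\le\frac\ep4\ \text{ on }[0,\tfrac12],\qquad S=0\ \text{ on }[\tfrac12,3],\qquad S\ge\frac{V^p}4\ \text{ on }[4,R).
\end{equation}

\smallskip\noindent
{\bf Step 3} Proof of b).

Let $\phi_0$ have profile $-8k_0\mu/\alpha$ and vanish at $r=1$. Put $e=8k_0\gamma/\alpha$ and $E=Q[\ol w+\gamma\phi_0]-Q[\ol w]$. We claim that, for small $\gamma$,
\begin{equation}\label{E}
E+\gamma\beta+\gamma(\ol w-k_0)\ge0\quad\text{in }B_R.
\end{equation}
For $r\ge1+\delta$ this follows from $E\ge-C_1e$, \eqref{k0} and \eqref{wlow}.

For $r\le1+\delta$ it is enough, by \eqref{wlow}, to show that $E+\gamma\beta\ge2k_0\gamma$. The convexity of $G$ gives
\[
E\ge-e\mu\,G_q(r,q)+\alpha r\min\{q',2er\}.
\]
The second term is nonnegative. The first is at least $-2k_0\gamma$, because $1\le\mu\le5$ and $G_q(r,q)\le\alpha/20$. There are three cases.
\begin{itemize}
\item Where $G_q(r,q)\le-1/4$, the first term is at least $e/4\ge2k_0\gamma$.
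\item Where $|r-1|\le2\rho$, we have $E+\gamma\beta\ge(1-2k_0)\gamma\ge2k_0\gamma$.
\item The remaining points lie in a compact subset of $(1-\ep,1+\delta]$ on which $q'=\hat q'>0$. There, for small $\gamma$, the second term equals $2\alpha er^2\ge4k_0\gamma$.
\end{itemize}
This proves \eqref{E}.

Put $v=|D(\ol w+\gamma\phi_0)|$. To obtain b) it remains to check that
\[
S+(v^2+t^2)^{p/2}-v^p\ge c\,\omega(t)
\]
for some $c\in(0,\ep]$. For $r\ge4$, the left-hand side is at least $\frac14(v^2+t^2)^{p/2}\ge\frac14\omega(t)$ by \eqref{S}. For $r\le4$ and small $\gamma$, the function $v$ is bounded and $v\ge\ep r/2$. Since $S(0)>0$, the sum $S+v$ is bounded away from zero. The left-hand side is therefore bounded below by a positive multiple of $t^2$ for $|t|\le1$, and of $|t|^p$ for $|t|\ge1$. This gives b).

\smallskip\noindent
{\bf Step 4} Proof of c).

Let $J=[\frac34,\frac52]$. Choose a smooth function $\ul q$, equal to $q$ on $J$ and independent of $\rho$ outside $J$, with
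\[
\ul q=2\ep\ \text{ on }[0,\tfrac12],\quad\ep\le\ul q\le2\ep\ \text{ on }[\tfrac12,\tfrac34],\quad0\le\ul q\le1\ \text{ on }[\tfrac52,3],\quad\ul q=0\ \text{ for }r\ge3.
\]
Let $\ul w$ have profile $\ul q$ and vanish at $r=1$. Then $D^2\ul w\le C_0I$ with $C_0$ independent of $\rho$.

Put $\ul S=0$ on $J$ and $\ul S=f_0-G(r,\ul q)$ outside $J$. Recall that $G_q\le-1/2$ on $[0,1]\times[0,2\ep]$. Also, $G(r,\ul q)\le\ul q\,G(r,1)=\ul qf_0$ on $[\frac52,3]$. Together with \eqref{S}, these facts give
\[
\ul S\ge0\ \text{ everywhere},\qquad\ul S\ge\frac\ep4\ \text{ on }\ Z:=[0,\tfrac12]\cup\{r\ge\tfrac52:\ \ul q\le\tfrac12\}.
\]

Define $\pi(r)=\int_0^r\frac{\beta(s)}{\alpha s}\,ds$ for $r\le3$, and cut it off to zero on $[3,4]$. Then $0\le\pi\le C\rho$, where from now on $C=C(p,\alpha)$. Let $\phi_1$ have profile $\pi$ and vanish at the origin. For small $\rho$ we have $|\phi_1|+|D\phi_1|\le C\rho\le\eta$.

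Let $\nu\ge0$ be smooth, with $\nu=0$ outside $(1,4)$ and $\nu=\rho^{-1}\max\ul w$ on $[1+\rho,3]$. Let $\phi_2$ have profile $-\nu$ and vanish at $r=1$. We have
\begin{equation}\label{nu}
\ul w-\nu\,G_q(r,\ul q)\le\frac{k_0}8\quad\text{outside }Z.
\end{equation}
Indeed, for $r\le1+\rho$ we have $\nu G_q\ge0$ and $\ul w\le2\rho$. At the other points outside $Z$ we have $r<3$ and $G_q(r,\ul q)\ge\rho$.

The function $W=\ul w+\sigma\phi_1+\tau\phi_2$ has profile $\tilde q=\ul q+\sigma\pi-\tau\nu$. On $J$, the derivative $\nu'$ vanishes outside $[1,1+\rho]$, and on that interval $q'=0$. Hence
\[
\alpha r(\tilde q')^+\ge\alpha rq'+\sigma\beta\,\mathbf 1_{\{\tau=0\}}\quad\text{on }J.
\]
Outside $J$ we have $\beta=0$, and we only use $(\tilde q')^+\ge0$. With $v=|DW|$ it follows that
\begin{equation}\label{QW}
Q[W;t]\le f_0-\sigma\beta\,\mathbf 1_{\{\tau=0\}}-\ul S+\big[G(r,\tilde q)-G(r,\ul q)\big]+\big[(v^2+t^2)^{p/2}-v^p\big].
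\end{equation}

We now take $t_0$ small, depending on $\rho$, and enlarge $C_0$ in terms of $p$ and $\ep$ only. Then $v\le4$. On $Z$, the first bracket in \eqref{QW} plus $\tau\ul w$ is at most $\ep/8$, and the second bracket is at most $C|t|\le\ep/8+C_0t^2$. This gives c) on $Z$.

Outside $Z$ we have $v\ge\ep/4$, so the second bracket is at most $C_0t^2$. By \eqref{nu}, the first bracket is at most
\[
C\rho\sigma-\tau\nu\,G_q(r,\ul q)+O(\tau^2)\le\eta\sigma-\tau\Big(\ul w-\frac{k_0}4\Big),
\]
provided that $\rho$, and then $t_0$, are small. The proof is complete.
\end{proof}

\section{The case $\lambda_i$ for $i\le N-1$}\label{s4}

In this section the assumptions of Theorem \ref{lip} are again in force.

\subsection{The limit as $\gamma\to0^+$}

\begin{proof}[Proof of Theorem \ref{lip}-b) and c)]
By a), the set of all solutions of the problems \eqref{DP}, $\gamma\ge0$, is relatively compact in $C(\ol\Omega)$. Thus b) follows from the stability of viscosity solutions.

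Let $F$ be concave. Let $u$ be the uniform limit of $u_{\gamma_n}$ along a sequence $\gamma_n\to0^+$ in $\Gamma$, and put $\ep_n=\|u-u_{\gamma_n}\|_\infty$. For $\gamma\in\Gamma\cap(0,\gamma_n)$ consider
\[
w=\Big(1-\frac\gamma{\gamma_n}\Big)u+\frac\gamma{\gamma_n}u_{\gamma_n}-\ep_n.
\]
The operator $P$ is convex, so subsolution inequalities can be combined convexly. This is the standard consequence of sup-convolution and of the theorems of Alexandrov and Jensen \cite[Appendix]{CIL}. Since $P[u]=f$ and $w\le u_{\gamma_n}$, we obtain
\[
P[w]\le f-\gamma u_{\gamma_n}\le f-\gamma w.
\]
By comparison, $u_\gamma\ge w\ge u-2\ep_n$. Hence every limit point of $u_\gamma$ as $\gamma\to0^+$ lies above $u$. Since $u$ was an arbitrary limit point, there is only one.
\end{proof}

\subsection{On the Dirichlet problem}

\begin{proof}[Proof of Theorem \ref{solv}]
Every solution of \eqref{DP} is nonpositive. Otherwise, for small $\ep>0$, the function $u+\ep|x|^2$ would have an interior maximum at a point where $u>0$, and this would give $2\ep\le f\le0$. Note also that, by \eqref{barrier} and Perron's method, a number $\gamma>0$ belongs to $\Gamma$ as soon as there is a continuous subsolution vanishing on $\partial\Omega$.

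\smallskip\noindent
a) A solution for one value of $\gamma$ is a subsolution for all larger values. Since $\Gamma$ is closed, the statement follows.

\smallskip\noindent
b) If a solution exists, Proposition \ref{bdry} with $\ell_0=b=0$ gives $f\ge-H$ on $\partial\Omega$.

Conversely, let $|f|<H$ on $\partial\Omega$. Then $\kappa_F>0$. Approximating $(\kappa_F/p)^{1/(p-1)}$, we find a smooth positive function $\ell$ on $\R^N$ with $\ell^p-\ell\kappa_F<f$ on $\partial\Omega$. Let $w=-\ell d+bd^2$. On $\partial\Omega$ we have
\[
|Dw|=\ell,\qquad D^2w=D^2(-\ell d)+2b\,Dd\otimes Dd.
\]
As $b\to+\infty$, the first $N-1$ eigenvalues of this matrix converge uniformly to those of its restriction to the tangent space, which are $\ell\kappa_1,\dots,\ell\kappa_{N-1}$. So, for a large $b$ and a small $\delta$, we have $P[w]<f$ and $w<0$ in $\{0<d\le\delta\}$.

Choose $\eta>0$ with $w<-\eta$ on $\{d=\delta\}$. The function $\max\{w,-\eta\}$, extended by $-\eta$ to $\{d>\delta\}$, is a subsolution of \eqref{DP} whenever $\gamma\eta\ge\|f\|_\infty$.

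\smallskip\noindent
c) Condition \eqref{curv} is the inequality $C\le H$, so it is necessary by b). For the sufficiency, by a) it is enough to find a nonpositive continuous subsolution of $P[w]=-C$ vanishing on $\partial\Omega$.

Denote the right-hand side of \eqref{curv} by $1/R$. We use the radial solution of \cite{BGR}. The map $v\mapsto v/(v^p+C)$ increases from $0$ to $R$ on $[0,(C/(p-1))^{1/p}]$. Let $V$ be its inverse and let $U(r)=-\int_r^RV$. Then $V/r=V^p+C$ is increasing, so $V'\ge V/r$ in $(0,R)$.

Assume first that $\kappa_i>1/R$ on $\partial\Omega$. Let $x\in\Omega$, let $x_0$ be a nearest boundary point and let $\mathbf n$ be the inner unit normal at $x_0$. Since $\kappa_i(x_0)\le1/d(x)$, the number $r=R-d(x)$ lies in $(0,R)$. We claim that $w=U(R-d)$ is a subsolution.

Let $\varphi\in C^2$ touch $w$ from above at $x$. Near $x$ we have $w(x')\ge U(R-|x'-x_0|)$, with equality at $x$. Hence $|D\varphi(x)|=V(r)$.

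Let $E$ be the space spanned by $\mathbf n$ and by the principal directions of $\kappa_i,\dots,\kappa_{N-1}$ at $x_0$, and let $y_0=x_0+R\mathbf n$. The points of $\partial B_R(y_0)\cap(x_0+E)$ close to $x_0$ do not belong to $\Omega$. Projecting radially from $y_0$, we find $d(x')\le R-|x'-y_0|$ for $x'\in x+E$ near $x$. Thus $\varphi(x')\ge U(|x'-y_0|)$ at these points, with equality at $x$. Since $E$ has codimension $i-1$, \eqref{inter} gives
\[
\lambda_i(D^2\varphi(x))\ge\min\Big\{V'(r),\frac{V(r)}r\Big\}=|D\varphi(x)|^p+C.
\]
This proves the claim.

If we only know that $\kappa_i\ge1/R$, we apply the claim with a constant $C'<C$. As $C'\to C$, the resulting subsolutions converge uniformly to $U(R-d)$, which is therefore a subsolution.
\end{proof}

\begin{rem}
The quantifier ``for all $\gamma>0$'' in Theorem \ref{solv}-a) cannot be replaced by ``for some $\gamma>0$''. Suppose that $\kappa_F>0$, and let $f\le0$ vanish on $\partial\Omega$ and be very negative on an interior ball. Then $\Gamma\neq\emptyset$ by b), while $0\notin\Gamma$ by \cite[Proposition 3.1]{BGI}, since $F\le\lambda_{N-1}$. Thus $0<\gamma_*<+\infty$. That the equivalence of the two problems can fail was first observed by A.~Gu, see \cite[Remark 5.5]{BGI}.
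\end{rem}

\section{The case $\lambda_i$ for $i\ge2$}\label{s5}

In this section (A) or (B) holds. If both hold, we work in case (A). We put $\gamma_n=\exp(-10^n)$ for $n\ge1$.

\subsection{An oscillating source}

\begin{pro}\label{well}
Let $\Sigma$ be either the set of even or the set of odd positive integers. There exist $k_0>0$, independent of $\Sigma$, a ball $B$, a point $x_*\in B$, and a function $f$ with the regularity stated in Theorem \ref{main}, such that:
\begin{enumerate}
\item[a)] there is a nonpositive $\ul u\in C_c^\infty(B)$ with $P[\ul u]\le f$ in $\R^N$;
\item[b)] for all large $n\notin\Sigma$, there is $\ul u_n\in C_c^\infty(B)$ with $P[\ul u_n]+\gamma_n\ul u_n\le f$ in $\R^N$ and $\ul u_n(x_*)=-k_0/2$;
\item[c)] there are points $\xi_n\to x_*$ such that, for all large $n\in\Sigma$, every locally Lipschitz subsolution of $P[u]+\gamma_nu=f$ in $B$ satisfies $u(\xi_n)\le-2k_0/3$.
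\end{enumerate}
Outside a compact subset of $B$ the function $f$ equals a constant, which may be taken to be any sufficiently large number.
\end{pro}

\begin{proof}
{\bf Step 1} The source.

Let $m$ be the largest index with $a_m>0$, and let $\alpha=a_m$. Split the variables as
\begin{align*}
x&=(y,s,z)\in\R^{m-1}\times\R\times\R^{N-m}&&\text{in case (A), where }m\ge3,\\
x&=(y,z)\in\R^m\times\R^{N-m}&&\text{in case (B), where }2\le m<N.
\end{align*}
The variable $z$ is absent if $m=N$. Let $k_0,C_0,R$ be as in Proposition \ref{radial}, and set
\[
K=C_0+3,\qquad C_2=C_0(K+1)^2+1,\qquad M=\frac{8C_2}{k_0},\qquad\eta=\frac1{4M}\le\frac{k_0}{32}.
\]
For this $\eta$, Proposition \ref{radial} provides constants $c,t_0$ and radial functions of $y$.

Let $\theta$ be the maximal solution of
\begin{equation}\label{theta}
\theta''=\frac c2\big(1+\omega(\theta')\big),\qquad\theta(0)=\theta'(0)=0.
\end{equation}
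It is even and nonnegative. Since $p>1$, it is defined on a bounded interval $(-T,T)$, and $\theta'(s)\to\pm\infty$ as $s\to\pm T$. Since $|\theta'(s)|\ge c|s|/2$, there is $c_1>0$ such that $\frac c2\omega(\theta'(s))\ge c_1s^2$ on $(-T,T)$.

The intervals $I_n=[\gamma_n^2,2\sqrt{\gamma_n}]$ satisfy $\max I_{n+1}\le\frac12\min I_n$. Hence there is a smooth function $h:(0,+\infty)\to[3\eta,2]$, with $|h^{(j)}(t)|\le C(j)t^{-j}$ for all $j$, such that
\[
h=3\eta\ \text{ on }I_n\ \text{ if }n\in\Sigma,\qquad h=2\ \text{ on }I_n\ \text{ if }n\notin\Sigma.
\]
With a small $\ep_1>0$, define
\begin{gather*}
\psi=\ep_1^2e^{-2/s^2}\ \text{ in case (A)},\qquad\psi=M|z|^2\ \text{ in case (B)},\\
g(x)=f_0(y)+\psi\,\big(h(\psi)-\beta(y)\big)+C_2|z|^2,
\end{gather*}
where $\psi$ and $\psi h(\psi)$ are extended by continuity.

In case (A), the $j$-th derivative of $\psi h(\psi)$ is $O(|s|^{-3j}\psi)$ as $s\to0$, so $g$ is smooth. Note also that $\sqrt\psi$ has Lipschitz constant at most $\ep_1$. In case (B), the gradient of $\psi h(\psi)$ is $O(|z|)$ and its second derivatives are bounded, so $g$ is locally $C^{1,1}$.

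Let $x_*$ be the point with $y=e_1$ and all other coordinates zero. We work in the slab $\{|z|<2z_0\}$. The numbers $\ep_1$ and $z_0$ are chosen small, in terms of the objects fixed above. In particular we require that, in the slab,
\begin{equation}\label{small}
\psi\le t_0,\qquad\psi|D^2\phi_1|\le\frac12,\qquad\eta\psi+\frac K2|z|^2\le\frac{k_0}8,\qquad(K+1)^2|z|^2+\ep_1^2\psi\le1.
\end{equation}
After that, $n$ is taken large.

\smallskip\noindent
{\bf Step 2} Subsolutions in the slab.

Let $n\notin\Sigma$ and $\gamma=\gamma_n$. Let $\zeta$ be the cutoff function used in the proof of Proposition \ref{radial}, and set
\[
\tau=\gamma\,\zeta\Big(\frac\psi{\sqrt\gamma}\Big),\qquad U=\ul w(y)+\psi\,\phi_1(y)+\tau\,\phi_2(y)+\frac K2|z|^2-\frac{k_0}2.
\]
The function $U$ is radial in $y$, and $D_y^2U\le(C_0+1)I=(K-2)I$. Below, $\Lambda[U]$ is computed in the variable $y$, and $t$ is the norm of the gradient of $U$ in the other variables. In those variables the gradient of $\psi\phi_1+\tau\phi_2$ is $\phi\,D\psi$, where
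\[
\phi=\phi_1+\sqrt\gamma\,\zeta'\phi_2,\qquad|\phi|+|D_y\phi|\le\eta+O(\sqrt\gamma)\le2\eta.
\]

In case (A), $|\psi'|\le2\ep_1\sqrt\psi$, so $t^2\le K^2|z|^2+\ep_1^2\psi$. Deleting from $D^2U$ the row and column of $s$ leaves $\operatorname{diag}(D_y^2U,KI)$. By \eqref{inter}, $\lambda_j(D^2U)\ge\lambda_{j-1}(D_y^2U)$ for $3\le j\le m$. Hence $F(D^2U)\ge\Lambda[U]$ by \eqref{Lambda}.

In case (B), $2\eta|D\psi|=|z|$. Thus $t\le(K+1)|z|$, and the mixed block $D_yD_zU$ has norm at most $|z|$. Since $|D\psi|^2=O(\sqrt\gamma)$ where $\zeta''\neq0$,
\[
D_z^2U=(K+2M\phi)I+\zeta''\phi_2\,D\psi\otimes D\psi\ge\Big(K-\frac12-O(\sqrt\gamma)\Big)I\ge(K-1)I.
\]
Therefore $D^2U\ge\operatorname{diag}\big(D_y^2U-|z|^2I,\,(K-2)I\big)$, and \eqref{Lambda} gives $F(D^2U)\ge\Lambda[U]-|z|^2$.

We require $C_0\ep_1^2\le\eta$, and apply Proposition \ref{radial}-c) at each point with $\sigma=\psi$. In both cases,
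\[
P[U]\le f_0-\psi\beta\,\mathbf 1_{\{\tau=0\}}+2\eta\psi+C_2|z|^2-\tau\Big(\ul w-\frac{k_0}4\Big),
\]
and consequently
\begin{equation}\label{slack}
g-P[U]\ge\psi\big(h(\psi)-2\eta-\mathbf 1_{\{\tau>0\}}\big)+\tau\Big(\ul w-\frac{k_0}4\Big).
\end{equation}

We deduce that $P[U]+\gamma U\le g$ in the slab, by considering two regions.
\begin{itemize}
\item Where $\psi\ge\sqrt\gamma$, either $\tau=0$, or $\psi\in I_n$ and $h(\psi)=2$. So the first term on the right of \eqref{slack} is at least $\eta\sqrt\gamma$. The second term and $\gamma U$ are $O(\gamma)$.
\item Where $\psi\le\sqrt\gamma$, we have $\tau=\gamma$. Either $h(\psi)=2$ or $\psi\le\gamma^2$, so the first term is at least $-\gamma^2$. Moreover $U\le\ul w-\frac{k_0}4-\gamma$ by \eqref{small}.
\end{itemize}
Let $U_0$ be defined as $U$, but with $\tau\equiv0$. The computation leading to \eqref{slack} applies to it as well, and gives $P[U_0]\le g$ in the slab.

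\smallskip\noindent
{\bf Step 3} Proof of a) and b).

Let $\mathcal D=\{|y|\le R,\ |s|\le T+1,\ |z|\le z_0\}$, where the condition on $s$ is omitted in case (B). Take smooth functions $0\le\chi_1,\chi_2\le1$ with compact support in the slab, such that $\chi_1=1$ on $\mathcal D$ and $\chi_2=1$ near the support of $\chi_1$. Let $B$ be a ball containing the support of $\chi_2$, and put
\[
\ul u=\chi_2\,(U_0-\sup U_0),\qquad\ul u_n=\chi_2U,\qquad f=\chi_1g+(1-\chi_1)C_3,
\]
the supremum being taken over the slab.

The functions $\ul u_n$ are bounded in $C^2$ uniformly in $n$. So, if $C_3$ is large, $P[\ul u]$ and $P[\ul u_n]+\gamma_n\ul u_n$ are at most $C_3$ everywhere. By Step 2 they are at most $g$ on the support of $\chi_1$. Hence they are at most $f$. Finally, $\ul u_n(x_*)=-k_0/2$.

\smallskip\noindent
{\bf Step 4} Proof of c).

Let $n\in\Sigma$, $\gamma=\gamma_n$ and $W=\ol w+\gamma\phi_0$. Choose a point $\xi_n$ at which $\psi=\gamma$. In case (A) take $\xi_n=(e_1,s_n,z_n)$ with $z_n=0$, and in case (B) take $\xi_n=(e_1,z_n)$. Then $\xi_n\to x_*$. Define a function $\Phi$ on an open set $O\subset\R^m$ by
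\begin{align*}
\Phi&=W(y)+\theta(s-s_n),&O&=B_R\times(s_n-T,s_n+T)&&\text{in case (A)},\\
\Phi&=W(y),&O&=B_R&&\text{in case (B)}.
\end{align*}
For large $n$ we have $\ol O\times\{z_n\}\subset\mathcal D$, so $f=g$ on this set. Let $F_m=\sum_{j\le m}a_j\lambda_j$, acting on $m\times m$ matrices. We claim that
\begin{equation}\label{super}
-F_m(D^2\Phi)+|D\Phi|^p+\gamma\Big(\ol w-\frac{3k_0}4\Big)\ge g(\cdot,z_n)\quad\text{in }O.
\end{equation}

In case (B), $F_m(D^2\Phi)=\Lambda[W]$ and
\[
g(\cdot,z_n)=f_0-\gamma\beta+\Big(3\eta+\frac{k_0}8\Big)\gamma\le f_0-\gamma\beta+\frac{k_0}4\gamma.
\]
So \eqref{super} follows from Proposition \ref{radial}-b) with $t=0$.

In case (A), we have $D^2W\ge\frac c2I$ for large $n$. Hence $F_m(\operatorname{diag}(D^2W,\frac c2))=\Lambda[W]$, and \eqref{theta} gives $F_m(D^2\Phi)\le\Lambda[W]+\frac c2\omega(\theta')$. By Proposition \ref{radial}-b) with $t=\theta'$, the left-hand side of \eqref{super} is at least
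\[
f_0-\gamma\beta+\frac{k_0}4\gamma+c_1(s-s_n)^2.
\]
It is therefore enough to show that
\begin{equation}\label{psi}
\psi h(\psi)+|\psi-\gamma|\le\frac{k_0}4\gamma+c_1(s-s_n)^2.
\end{equation}
If $|\psi-\gamma|\le\eta\gamma$, then $h(\psi)=3\eta$, and the left-hand side is at most $7\eta\gamma\le k_0\gamma/4$. Otherwise it is at most
\[
3(\psi+\gamma)\le C(\eta)\big(\sqrt\psi-\sqrt\gamma\big)^2\le C(\eta)\,\ep_1^2(s-s_n)^2.
\]
Our last requirement on $\ep_1$ is $C(\eta)\ep_1^2\le c_1$. This proves \eqref{psi}, and hence \eqref{super}.

Now let $u$ be a locally Lipschitz subsolution in $B$. The function $u(\cdot,z_n)-\Phi$ is decreasing in $|y|$ when $|y|$ is close to $R$. In case (A) it is also decreasing in $|s-s_n|$ when $|s-s_n|$ is close to $T$. Therefore it attains its maximum over $O$ at some point $\hat x\in O$.

We restrict the subsolution inequality to $\{z=z_n\}$, as in \cite{HL2}. The functions
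\[
u(x',z)-\Phi(x')-|x'-\hat x|^4-j|z-z_n|^2,\qquad x'\in O,
\]
have local maximum points converging to $(\hat x,z_n)$ as $j\to\infty$. At these points we apply the first inequality in \eqref{inter} to the subspace $\R^m\times\{0\}$, and we discard the $z$-component of the gradient. In the limit,
\[
-F_m(D^2\Phi(\hat x))+|D\Phi(\hat x)|^p+\gamma u(\hat x,z_n)\le g(\hat x,z_n).
\]
By \eqref{super}, $u\le\ol w-3k_0/4$ at $(\hat x,z_n)$. Since $\theta\ge0$, and $\Phi$ vanishes at the point corresponding to $\xi_n$,
\[
u(\xi_n)\le u(\hat x,z_n)-\Phi(\hat x)\le-\frac{3k_0}4+\gamma\|\phi_0\|_\infty\le-\frac{2k_0}3
\]
for large $n$.
\end{proof}

\subsection{Nonexistence of the limit}

\begin{proof}[Proof of Theorem \ref{main}]
The map $u\mapsto\varrho^{\frac{p-2}{p-1}}u(\cdot/\varrho)$ preserves the form of \eqref{eq}. It replaces $\gamma$ by $\varrho^{-2}\gamma$ and $f$ by $\varrho^{-\frac p{p-1}}f(\cdot/\varrho)$. So it is enough to prove the statement for one ball $B$ and for tori of any period large enough to contain it.

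Apply Proposition \ref{well} twice, first with the even and then with the odd integers, and with the same constant value of $f$ outside the ball. Translate the two configurations so that their balls are disjoint, and let $B$ contain both. We obtain one source $f$ and two points $x_1,x_2$, the translates of $x_*$. We use superscripts $1,2$ to distinguish the two configurations.

The function $\ul u^1+\ul u^2$ is nonpositive and has compact support in $B$. It is a subsolution of \eqref{eq} for every $\gamma\ge0$. By \eqref{barrier} and Perron's method, \eqref{DP} is solvable for $\gamma>0$, and
\[
\ul u^1+\ul u^2\le u_\gamma\le K_0d.
\]
By these bounds and (L), some sequence of these solutions with $\gamma\to0^+$ converges uniformly to a solution of (DP$_0$). This proves a).

Since b) is a special case of c), let $(u_\gamma)$ be any family as in c). By comparison, $u_\gamma$ lies above every smooth subsolution with compact support in $B$. In particular it is bounded below uniformly in $\gamma$.

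We check that $\gamma u_\gamma$ is locally bounded above. Let $\vartheta''=A+|\vartheta'|^p$ with $\vartheta(0)=\vartheta'(0)=0$. Given $x_0$, put $\Theta(x)=\sum_j\vartheta((x-x_0)\cdot e_j)$. For large $A$, the function $\Theta$ is defined on a small cube centred at $x_0$, and its outward derivatives tend to $+\infty$ at the faces. Moreover $\Theta\ge0$ and $P[\Theta]\ge-A$. Each $u_\gamma$ is locally Lipschitz by (L), so $u_\gamma-\Theta$ has an interior maximum in the cube. This gives $\gamma u_\gamma(x_0)\le A+\sup f$. By (L) again, the family $(u_\gamma)_{0<\gamma\le1}$ is locally equi-Lipschitz.

For large even $n$, the function $\ul u^1+\ul u^2_n$ is a subsolution for $\gamma=\gamma_n$. Hence $u_{\gamma_n}(x_2)\ge-k_0/2$. On the other hand, Proposition \ref{well}-c) and the Lipschitz bound give $u_{\gamma_n}(x_1)\le-2k_0/3+o(1)$. Thus
\[
u_{\gamma_n}(x_1)-u_{\gamma_n}(x_2)\le-\frac{k_0}6+o(1)\quad\text{for $n$ even.}
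\]
For odd $n$ the roles of $x_1$ and $x_2$ are exchanged. This proves \eqref{osc}.
\end{proof}

Theorem \ref{main}-b) shows that the convergence in \cite[Theorem 5.2]{BGI} does not extend to the whole family. The same is true in the ergodic regime of \cite[Theorem 5.4]{BGI}.

\begin{cor}\label{corN}
Let $N\ge3$, $F=\lambda_N$, $p\in(1,2]$, and let $\Omega$ be a bounded $C^2$ domain. There is a source in $C^\infty(\ol\Omega)$ for which {\rm(DP$_0$)} has no solution and $u_\gamma+\|u_\gamma^-\|_\infty$ does not converge in $C(\Omega)$ as $\gamma\to0^+$.
\end{cor}

\begin{proof}
Take the source $f-1$, with $f$ as in the previous proof, and denote by $\gamma_n$ the rescaled sequence of discounts. For $F=\lambda_N$, $p\le2$ and $\gamma>0$, problem \eqref{DP} is solvable for every bounded continuous source \cite[Proposition 5.12]{BGI}.

The function $u_\gamma+1/\gamma$ solves \eqref{eq} with source $f$ and has positive boundary values. Hence \eqref{osc} holds, and $u_{\gamma_n}(x_1)\le-1/\gamma_n$ for large even $n$. If (DP$_0$) had a solution $u$, comparison would give $u_\gamma\ge u-\|u\|_\infty$ for all $\gamma>0$, a contradiction.
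\end{proof}

\begin{rem}\label{open}
Among the degenerate operators $\lambda_i$ and $\mathcal P_k^\pm$, $k<N$, Theorems \ref{main} and \ref{lip} decide the selection problem for all but one, namely $\mathcal P_{N-1}^+$. In the plane this is $\lambda_2$. Our construction needs a spare direction, which this operator does not provide. We also do not know whether $f$ can be taken of class $C^\infty$ for $\lambda_2$ when $N\ge3$. Finally, the equality case in Theorem \ref{solv}-b) is settled here only in the situation of part c).
\end{rem}

\end{document}
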